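# Uniform eventual positivity without smoothing: a necessary and sufficient criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daners and Glück proved that a semigroup on a Banach lattice eventually dominates a positive rank-one operator, provided that a spectral condition holds and both the semigroup and its dual are smoothing. We replace smoothing by a one-sided kernel bound and quasi-compactness. The resulting criterion is necessary and sufficient, and we determine the exact exponential rate in the lower bound. On lattices with order continuous norm, the one-sided bound is also precisely what upgrades individual eventual strong positivity of a semigroup and its dual, relative to their Perron eigenvectors, to the uniform property. As an application, we prove a sharp dichotomy for transport equations with sign-changing scattering kernels. These generate groups and so are not smoothing.

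## 1. Introduction

Throughout, $(e^{tA})_{t\ge0}$ is a real $C_0$-semigroup on a complex Banach lattice $E\neq\{0\}$, the vector $u\in E_+$ is a quasi-interior point, and $\varphi\in E'_+$ is strictly positive. We fix $\lambda\in\mathbb R$ and put
$$T_t=e^{-\lambda t}e^{tA}.$$

We write $f>0$ if $0\le f\ne0$. We write $f\gg_u0$ if $f\ge cu$, and $f\asymp u$ if $cu\le f\le Cu$, for some $c,C>0$. As usual, $(u\otimes\varphi)f=\langle\varphi,f\rangle u$.

Let $X=E_u$ be the principal ideal generated by $u$, with norm $\|f\|_\infty=\inf\{c\geq 0:|f|\le cu\}$. Let $Y$ be the completion of $E$ for the norm $\|f\|_1=\langle\varphi,|f|\rangle$. The inclusions $X\subseteq E\subseteq Y$ are continuous and dense. The model case is $L^\infty\subseteq L^p\subseteq L^1$, with $u=\varphi=1$.

An operator on $E$ *acts on* $X$ (on $Y$) if it restricts (extends) to a bounded operator there. We denote these operator norms by $\|\cdot\|_\infty$ and $\|\cdot\|_1$. An operator is *quasi-compact* if its essential spectral radius $r_{\rm ess}$ is less than $1$.

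The semigroup is *individually eventually strongly positive* with respect to $u$ if for every $f>0$ there is $t_0$ such that $T_tf\gg_u0$ for all $t\ge t_0$. It is *uniformly* so if $t_0$ can be chosen independently of $f$.

### Known results

**Theorem (Daners–Glück [6, Theorem 3.1]).** *Let $\lambda=s(A)>-\infty$ be the spectral bound. Assume:*

* *(a) $T_{t_1}E\subseteq E_u$ and $T_{t_2}'E'\subseteq(E')_\varphi$ for some $t_1,t_2\geq 0$.*
* *(b) $\lambda$ is a dominant spectral value, $\ker(\lambda-A)$ is spanned by some $v\gg_u0$, and $\ker(\lambda-A')$ contains some $\psi\gg_\varphi0$.*

*Then the semigroup is eventually compact, and there is $\varepsilon>0$ such that $T_t\ge\varepsilon\,u\otimes\varphi$ for all large $t$.*

The factor $e^{-\lambda t}$ is missing from the statement in [6], as noted in [4, Remarks 3.5].

To my knowledge, the later general criteria all retain smoothing hypotheses of type (a). This applies to Arora's local version [3, Section 4], the domination theorem of Arora and Glück [4, Section 3], and the treatment by Arora, Glück and Mui [5, Chapter 13]. In applications such as [8], one first proves ultracontractivity.

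For self-adjoint smoothing semigroups, individual and uniform eventual strong positivity coincide [6, Corollary 3.5], [5, Corollary 13.2.2]. Dobrick [7] recently showed that this fails without smoothing, even if the resolvent is compact. This answered [5, Open Problem 14.1.1].

### New results

Consider the following conditions.

* **(L)** For every $t$ in some subset of $(0,\infty)$ of positive Lebesgue measure, there is $c_t\geq0$ with $T_t\ge-c_t\,u\otimes\varphi$.
* **(Q)** For some $\tau>0$, the operator $T_\tau$ acts quasi-compactly on $X$ and on $Y$.
* **(S)** $\lambda$ is the only eigenvalue of $A$ with real part at least $\lambda$. The space $\ker(\lambda-A)$ is spanned by some $v\gg_u0$, and $\ker(\lambda-A')$ contains some $\psi\gg_\varphi0$.

The constants in (L) may be arbitrarily large, and (L) places no restriction on the positive part of $T_t$.

A *Perron pair* consists of $v\in\ker(\lambda-A)$ and $\psi\in\ker(\lambda-A')$ with $v\asymp u$, $\psi\asymp\varphi$ and $\langle\psi,v\rangle=1$. We then write $P=v\otimes\psi$.

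**Theorem A.** *The following are equivalent.*

* *(i) There are $\varepsilon,C,t_0>0$ such that, for all $t\ge t_0$,*
$$T_t\ge\varepsilon\,u\otimes\varphi,\qquad T_tu\le Cu,\qquad T_t'\varphi\le C\varphi .$$
* *(ii) Conditions (L), (Q) and (S) hold.*
* *(iii) There are a Perron pair and $M,\gamma>0$ such that $T_t\ge(1-Me^{-\gamma t})P$ for all large $t$.*

*In particular, under (Q) and (S), we have $T_t\ge0$ for all large $t$ if and only if (L) holds.*

Hypotheses (a) and (b) imply (ii); see Remark 2.2. So Theorem A contains the positivity statement of Daners and Glück and turns it into a characterisation. Eventual compactness can fail in this generality. The two upper bounds in (i) follow from the lower bound whenever a Perron pair exists, as it does in [6].

The second result identifies the exact rate.

**Theorem B.** *Assume that (L) holds and that a Perron pair exists. Put*
$$d(t)=\inf\{c\ge0:T_t\ge(1-c)P\},\qquad N(t)=\max\{\|T_t-P\|_\infty,\|T_t-P\|_1\}.$$
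*Both quantities are finite for large $t$, and the following limits exist and are equal:*
$$\lim_{t\to\infty}d(t)^{1/t}=\lim_{t\to\infty}N(t)^{1/t}.$$

The third result assumes no smoothing, compactness or spectral gap. It applies to every $L^p$ with $1\le p<\infty$.

**Theorem C.** *If $E$ has order continuous norm, then (i)–(iii) are also equivalent to:*

* *(iv) A Perron pair exists and (L) holds. Moreover, for all $0<f\in E_u$ and $0<\eta\in(E')_\varphi$, we have $T_tf\gg_u0$ and $T_t'\eta\gg_\varphi0$ for all $t$ beyond some time depending on $f$ and $\eta$.*

**Corollary D.** *Let $A$ be self-adjoint on $L^2$ of a $\sigma$-finite measure space. Let $Av=\lambda v$, where $\|v\|_2=1$ and $v$ is strictly positive almost everywhere. The following are equivalent.*

1. *The semigroup is uniformly eventually strongly positive with respect to $v$.*
2. *It is individually eventually strongly positive with respect to $v$, and (L) holds with $u=\varphi=v$.*
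3. *There are $M,\gamma>0$ such that $T_t\ge(1-Me^{-\gamma t})\,v\otimes v$ for all large $t$.*

The reference vector in Dobrick's example is such an eigenvector. Hence his example, and every other counterexample of this kind, must violate (L).

Section 6 applies Theorem A to equations for which (a) fails for every choice of $u$. Section 7 shows that natural weakenings of (L) and (Q) are insufficient.

**Sources of ideas.** For Markov chains, $d(t)$ is the separation distance. Inequality (3.2) below is a version for signed operators of the comparisons between separation and total variation that go back to Aldous and Diaconis [1]. Lemma 2.1 belongs to the Doeblin–Fortet tradition; compare [9]. The category argument in Section 5 is modelled on Saks's proof of the Vitali–Hahn–Saks theorem. Arnold [2] also makes eventual order estimates uniform on principal ideals, for a different purpose.

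## 2. Preliminaries

Replacing $A$ by $A-\lambda$ and rescaling $\varphi$, we assume from now on that $\lambda=0$ and $\langle\varphi,u\rangle=1$.

The space $Y$ is an AL-space with quasi-interior point $u$. By Kakutani's theorem [11, Section 2.7], we identify it with $L^1(\mu)$ for a probability measure $\mu$, so that $u=1$ and $\langle\varphi,f\rangle=\int f\,d\mu$. Then $X$ is isometrically a closed sublattice of $L^\infty(\mu)$. Restriction of functionals identifies $Y'=L^\infty(\mu)$ with $(E')_\varphi$.

If $E$ has order continuous norm, then $X=L^\infty(\mu)$. Indeed, monotone sequences in the order interval $[0,u]_E$ then converge in $E$. This interval is therefore closed under almost everywhere limits of sequences, hence closed in $L^1$. By truncation, it is also dense in $\{f\in L^1:0\le f\le1\}$.

For a positive operator $R$ on $E$, the inequality $|Rf|\le R|f|$ shows that
$$Ru\le cu\ \Rightarrow\ \|R\|_\infty\le c,\qquad R'\varphi\le c\varphi\ \Rightarrow\ \|R\|_1\le c. \tag{2.1}$$

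**Lemma 2.1.**

1. *Let $Z$ be a closed subspace of $L^\infty(\mu)$. If $S\in\mathcal L(Z)$ satisfies $\|Sh\|_\infty\le\theta\|h\|_\infty+c\|h\|_1$ for all $h\in Z$, where $\theta,c\ge0$, then $r_{\rm ess}(S)\le\theta$.*
2. *Let $S=R+K$ on $E$, where $\|R\|_\infty<1$, $\|R\|_1<1$ and $\|Kf\|_\infty\le c\|f\|_1$ for all $f\in E$. Then $S$ acts quasi-compactly on $X$ and on $Y$.*

*Proof.* (1) By Grothendieck's theorem [12, Theorem 5.2], a closed subspace of $L^1(\mu)$ contained in $L^\infty(\mu)$ is finite-dimensional. So the inclusion $j:Z\to L^1(\mu)$ is strictly singular. For $|z|>\theta$ we have
$$(|z|-\theta)\|h\|_\infty\le\|(z-S)h\|_\infty+c\|jh\|_1 .$$
Thus $h\mapsto((z-S)h,jh)$ is bounded below.

Operators with closed range and finite-dimensional kernel keep both properties under strictly singular perturbations [10, Proposition 2.c.10]. Subtracting $h\mapsto(0,jh)$ shows that $z-S$ has both properties. Its index is constant on the connected set $|z|>\theta$ and vanishes for large $|z|$. Hence $z-S$ is Fredholm there.

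(2) On $X$, apply (1). The adjoint of $K\in\mathcal L(Y)$ satisfies
$$\|K'g\|_\infty=\sup_{\|f\|_1\le1}\Big|\int g\,Kf\,d\mu\Big|\le c\|g\|_1 .$$
So (1) also applies to the adjoint of $S\in\mathcal L(Y)$, which has the same essential spectral radius. ∎

**Remark 2.2.** Under hypothesis (a), $T_t$ is bounded from $Y$ to $X$ for all $t\ge t_1+t_2$, by [6, Proposition 2.1] and the closed graph theorem. This gives (L), and it gives (Q) by Lemma 2.1(2) with $R=0$. Clearly (b) implies (S).

We recall the Riesz decomposition of a quasi-compact operator $S$ on a Banach space $Z$. The generalised eigenvectors for eigenvalues of modulus at least $1$ span a finite-dimensional space $F_Z$. The spectral projection $\Pi_Z$ onto $F_Z$ has kernel $\{f:S^nf\to0\}$, and $\|S^n(I-\Pi_Z)\|\to0$ exponentially.

**Lemma 2.3.** *Assume (Q) and let $S=T_\tau$. Then $F_X=F_Y=:F$, and $\Pi:=\Pi_Y$ extends $\Pi_X$. The space $F$ is invariant under every $T_t$, so $F\subseteq D(A)$ and $AF\subseteq F$. All eigenvalues of $A|_F$ have non-negative real part, and $F$ contains every eigenvector of $A$ whose eigenvalue has non-negative real part.*

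*Proof.* The descriptions above give $F_X\subseteq F_Y$ and $\ker\Pi_X\subseteq\ker\Pi_Y$. So $\Pi_Y$ extends $\Pi_X$. Since $X$ is dense in $Y$ and $F_X$ is finite-dimensional, $F_Y=F_X$.

As $X\subseteq E\subseteq Y$, the space $F$ is also the span of the corresponding generalised eigenvectors of $S$ in $E$. It is therefore invariant under each $T_t$, which commutes with $S$. The last assertions follow because $Af=zf$ implies $Sf=e^{\tau z}f$. ∎

The next lemma is a standard Perron–Frobenius argument.

**Lemma 2.4.** *Let $Z$ be $X$ or $L^\infty(\mu)$, and let $S\in\mathcal L(Z)$ be real, power bounded and quasi-compact. Suppose that for each $0<f\in Z$ there is $\delta>0$ with $S^nf\ge\delta$ for all large $n$. Then $F_Z=\mathbb Cw$ for some $w=Sw\asymp1$. In particular, $S^n\to\Pi_Z$ in norm.*

*Proof.* By power boundedness, $S|_{F_Z}$ is diagonalisable with unimodular eigenvalues. Hence $S^{n_j}\to\Pi_Z$ for some sequence $n_j\to\infty$. It follows that $\Pi_Z$ is real and that $\Pi_Zf\gg_10$ for every $f>0$.

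Put $w=\Pi_Z1$. For real $g\in F_Z$, let $f=g-\operatorname{ess\,inf}(g/w)\,w$. Then $f\geq0$, $\operatorname{ess\,inf}f=0$ and $\Pi_Zf=f$, which forces $f=0$. Thus $F_Z=\mathbb Cw$ and $Sw=\pm w$. The hypothesis excludes the minus sign. ∎

## 3. Proof of Theorem B

Replacing $(u,\varphi)$ by $(v,\psi)$ preserves (L) and changes the norms of $X$ and $Y$ to equivalent ones. So assume $u=v$ and $\varphi=\psi$.

Put $Q_t=T_t-P$. Then $Q_{s+t}=Q_sQ_t$, $Q_tv=0$ and $Q_t'\psi=0$. If $d(t)<\infty$, then $Q_t+d(t)P$ is positive. By (2.1), both of its norms are at most $d(t)$, and both norms of $P$ are at most $1$. Therefore
$$N(t)\le2d(t). \tag{3.1}$$

The key step is the following inequality, valid whenever $d(s)$ and $d(t)$ are finite:
$$d(s+t)\le d(s)N(t)+N(s)d(t). \tag{3.2}$$
To prove it, take $f\ge0$ with $\langle\psi,f\rangle=1$ and put $g=Q_tf$. The two parts of $g$ are controlled in different norms:
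$$\langle\psi,g^+\rangle\le N(t),\qquad 0\le g^-\le d(t)v .$$
Apply the lower bound $Q_s\ge-d(s)P$ to $g^+$, and the bound $\|Q_s\|_\infty\le N(s)$ to $g^-$. This gives
$$Q_{s+t}f=Q_sg^+-Q_sg^-\ge-d(s)N(t)v-N(s)d(t)v,$$
which is (3.2). Combining it with (3.1), we also get
$$d(s+t)\le4d(s)d(t). \tag{3.3}$$

The sets $D_m=\{t:d(t)\le m\}$, $m\in\mathbb N$, are closed by strong continuity. By (L), one of them has positive measure. By Steinhaus's theorem, $D_m+D_m$ then contains an interval $[\alpha,\beta]$ with $0<\alpha<\beta$. By (3.3), $d$ is bounded on each interval $[j\alpha,j\beta]$, $j\in\mathbb N$. These intervals overlap for large $j$. Hence $d$, and by (3.1) also $N$, is finite and locally bounded on a half-line $[t_*,\infty)$ with $t_*>0$.

Fix $\sigma\ge t_*$. Since $N(j\sigma)\le N(\sigma)^j$, induction in (3.2) yields
$$d(j\sigma)\le j\,d(\sigma)N(\sigma)^{j-1}.$$
Write a large $t$ as $j\sigma+r$ with $r\in[\sigma,2\sigma)$. By (3.3) and local boundedness, $d(t)\le C_\sigma\,jN(\sigma)^{j-1}$. Thus $\limsup_{t\to\infty}d(t)^{1/t}\le N(\sigma)^{1/\sigma}$.

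Letting $\sigma\to\infty$ gives
$$\limsup_{t\to\infty}d(t)^{1/t}\le\liminf_{t\to\infty}N(t)^{1/t}.$$
Together with (3.1), this shows that both limits exist and are equal. ∎

We use Theorem B in the following form.

**Corollary 3.1.** *Suppose that (L) holds, a Perron pair exists, and $N(n\tau)\to0$ as $n\to\infty$ for some $\tau>0$. Then (iii) holds for this pair.*

*Proof.* Choose $\sigma>0$ with $N(\sigma)<1$. Since $N(j\sigma)\le N(\sigma)^j$, the common limit in Theorem B is less than $1$. ∎

## 4. Proof of Theorem A

**(ii) ⇒ (iii).** Take $F$ and $\Pi$ from Lemma 2.3. By (S), we have $v\in F$, and $A|_F$ is nilpotent with kernel $\mathbb Cv$. If $\dim F>1$, there is $w\in F$ with $Aw=v$. This is impossible, because $A'\psi=0$ and $\langle\psi,v\rangle>0$.

So $F=\mathbb Cv$. Since $F\subseteq X$, we get $v\asymp u$. Normalise $\psi$ so that $\langle\psi,v\rangle=1$.

The powers $T_\tau^n$ now converge to $\Pi$ in operator norm, both on $X$ and on $Y$. For $f\in X$, we have $T_\tau^nf\to\Pi f$ in $E$ as well, so $\langle\psi,\Pi f\rangle=\langle\psi,f\rangle$. Thus $\Pi=P$ on $X$, and by density on $E$. As $\Pi$ is bounded on $Y$, it follows that $\psi\le c\varphi$ for some $c$.

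Hence $(v,\psi)$ is a Perron pair and $N(n\tau)\to0$. Corollary 3.1 gives (iii).

**(iii) ⇒ (i).** For large $t$ we have $T_t\ge\frac12P\ge0$. Also $T_tv=v$ and $T_t'\psi=\psi$. Now use $v\asymp u$ and $\psi\asymp\varphi$.

**(i) ⇒ (ii).** Condition (L) is clear.

To prove (Q), put $S=T_{t_0}$ and $R=S-\varepsilon\,u\otimes\varphi$. Then $0\le R\le S$, and both operators act on $X$ and $Y$ by (2.1). Telescoping gives
$$S^n-R^n=\varepsilon\sum_{j=0}^{n-1}R^j(u\otimes\varphi)S^{n-1-j}. \tag{4.1}$$
Apply this to $Su$. Since $\varepsilon u\le S^mu\le Cu$ for all $m\ge1$, we obtain
$$\varepsilon^2\sum_{j=0}^{n-1}R^ju\le S^{n+1}u\le Cu .$$
For $j<n$ we also have $R^nu\le R^jS^{n-j}u\le CR^ju$. Summing over $j$ gives
$$nR^nu\le C^2\varepsilon^{-2}u.$$
The same argument on $E'$ gives $n(R')^n\varphi\le C^2\varepsilon^{-2}\varphi$.

Choose $n>C^2\varepsilon^{-2}$. By (2.1), both $\|R^n\|_\infty$ and $\|R^n\|_1$ are less than $1$. The operator in (4.1) has finite rank, so (Q) holds with $\tau=nt_0$.

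To prove (S), apply Lemma 2.4 to $T_\tau$ on $X$. It gives $F=\mathbb Cv$ with $v=T_\tau v\asymp u$. By Lemma 2.3, $Av=\alpha v$ for some $\alpha$. This number is real and $e^{\tau\alpha}=1$, so $\alpha=0$. Lemma 2.3 also shows that every eigenvector of $A$ whose eigenvalue has non-negative real part is a multiple of $v$.

Write $\Pi|_E=v\otimes\psi$ with $\psi\in E'$. Since $T_\tau^n\to\Pi$ on $Y$, we have $\Pi\ge\varepsilon\,u\otimes\varphi$, and therefore $\psi\gg_\varphi0$.

For $t\ge t_0$, the operator $T_t$ acts on $Y$ and commutes with $T_\tau$. Hence $\Pi T_t=T_t\Pi=\Pi$, that is, $T_t'\psi=\psi$. For arbitrary $s\ge0$ we then get $T_s'\psi=T_{s+t_0}'\psi=\psi$. So $\psi\in\ker A'$. ∎

## 5. From individual to uniform positivity

On $L^\infty$, individual eventual strong positivity already forces convergence in operator norm.

**Proposition 5.1.** *Let $S\in\mathcal L(L^\infty(\mu))$ be real and continuous for the $L^1$-norm. Assume that $S1=1$ and that $\int Sf\,d\mu=\int f\,d\mu$ for all $f$. Suppose that for every $f>0$ we have $S^nf\gg_10$ for all large $n$. Then $S^n$ converges in $\mathcal L(L^\infty(\mu))$ to the projection $f\mapsto(\int f\,d\mu)1$.*

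*Proof.* Let $f>0$, and choose $m$ and $\delta>0$ with $S^mf\ge\delta$. Apply the hypothesis to $S^mf-\delta$, unless this function is zero. In either case,
$$S^nf\ge\delta\quad\text{for all large }n. \tag{5.1}$$

The set $D=\{f:0\le f\le1\}$ is complete in the $L^1$-metric. Its non-empty open subset $B=D\setminus\{0,1\}$ is therefore a Baire space. For integers $k\ge2$, the sets
$$B_k=\{f\in B:\ 1/k\le S^nf\le1-1/k\ \text{ for all }n\ge k\}$$
are closed in $B$. They cover $B$, by (5.1) applied to $f$ and to $1-f$. In particular, all orbits are bounded in $L^\infty$, so $S$ is power bounded.

By Baire's theorem, there are $k$, $f_0\in B$ and $r>0$ such that $B_k$ contains every $f\in D$ with $\|f-f_0\|_1\le r$.

Let $h$ be real with $\|h\|_\infty\le1$ and $\|h\|_1\le r$. Define
$$f_\pm=(1-|h|)f_0+h^\pm .$$
Then $f_\pm\in D$ and $|f_\pm-f_0|\le|h|$, so $f_\pm\in B_k$. Since $h=f_+-f_-$, we get $|S^kh|\le1-2/k$. The same bound holds for complex $h$, as one sees by considering $\operatorname{Re}(e^{i\alpha}h)$ for $\alpha\in\mathbb R$.

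By homogeneity, every $h\in L^\infty(\mu)$ satisfies
$$\|S^kh\|_\infty\le(1-2/k)\max\{\|h\|_\infty,\ r^{-1}\|h\|_1\}.$$
By Lemma 2.1(1), $S^k$ is quasi-compact, and hence so is $S$.

Lemma 2.4 and (5.1) now show that $S^n$ converges in norm to a rank-one projection. This projection fixes $1$ and preserves integrals, which identifies it. ∎

**Proof of Theorem C.** Condition (iii) implies (iv), because $\langle\psi,f\rangle>0$ for $f>0$ and $\langle\eta,v\rangle>0$ for $\eta>0$.

Assume (iv). We may take $u=v$ and $\varphi=\psi$. Order continuity gives $X=L^\infty(\mu)$. By (L) and (3.1), there is $\tau>0$ such that $S=T_\tau$ acts on $L^\infty$ and on $L^1$. Proposition 5.1 gives $\|S^n-P\|_\infty\to0$.

The adjoint $S'$ of $S\in\mathcal L(L^1)$ is the restriction of $T_\tau'$ to $(E')_\psi=L^\infty$. It fixes $1$ and preserves integrals. It is also $L^1$-continuous, since
$$\|S'g\|_1=\sup_{\|f\|_\infty\le1}\Big|\int g\,Sf\,d\mu\Big|\le\|S\|_\infty\|g\|_1 .$$
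So Proposition 5.1 applies to $S'$. By duality, $\|S^n-P\|_1\to0$. Corollary 3.1 now gives (iii) for the given Perron pair. ∎

**Proof of Corollary D.** The implications 3 ⇒ 1 ⇒ 2 are immediate. Since $A$ is real and self-adjoint, $A'=A$ under the bilinear identification of $(L^2)'$ with $L^2$. So $(v,v)$ is a Perron pair, and statement 2 implies (iv). The preceding proof yields statement 3. ∎

## 6. Transport with a sign-changing scattering kernel

Let $\mathbb T=\mathbb R/\mathbb Z$, $V=[-1,1]$, $d\nu=d\xi/2$ and $\mu=dx\otimes\nu$. On $L^p(\mathbb T\times V,\mu)$, $1\le p<\infty$, consider
$$\partial_tf+\xi\,\partial_xf=-f+K_kf,\qquad K_kf(x,\xi)=\int_Vk(\xi,\eta)f(x,\eta)\,d\nu(\eta).$$
We assume that $k$ is real and Lipschitz on $V^2$, and that:

* **(K1)** $\int k(\xi,\eta)\,d\nu(\eta)=\int k(\eta,\xi)\,d\nu(\eta)=1$ for all $\xi$.
* **(K2)** $\operatorname{Re}\langle K_kg,g\rangle<\|g\|_2^2$ for every non-constant $g\in L^2(V,\nu)$.

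The generator $A$ is a bounded perturbation of the generator of the isometric group $U_tf(x,\xi)=f(x-t\xi,\xi)$. So every $T_t=e^{tA}$ is invertible. Since $L^p(\mu)$ has no order unit, hypothesis (a) fails for every $u$.

**Theorem E.**

1. *If $k(\xi,\xi)\ge0$ for all $\xi\in V$, there are $M,\gamma,t_0>0$ such that*
$$T_tf\ge(1-Me^{-\gamma t})\int f\,d\mu\qquad\text{for all }t\ge t_0\text{ and all }0\le f\in L^p .$$
2. *Otherwise, none of the operators $T_t$, $t>0$, is positive.*

*Proof.* For a bounded measurable kernel $b$, let $W^b$ be the group generated by $-\xi\partial_x+K_b$. Thus $T_t=e^{-t}W_t^k$. The Dyson–Phillips series shows that these groups are consistent on the spaces $L^p$. For $t\geq0$, it also shows that $W^b_t\ge0$ if $b\ge0$, and that
$$\|W_t^b\|_q\le\exp(t\|K_b\|_q),\qquad q=1,\infty.$$
By consistency and density, it suffices to treat $p=2$. We take $u=\varphi=1$ and put $\kappa=\sup|k|$.

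*Step 1. If $k=a+b$ with $|b(\xi,\eta)|\le L|\xi-\eta|$, then $W_t^k-W_t^a$ is bounded from $L^1$ to $L^\infty$ for every $t\geq0$.*

Write $(G*H)_t=\int_0^tG_{t-s}H_s\,ds$, understood strongly in $L^1$. Bounds in $L^\infty$ pass through such integrals, because the closed balls of $L^\infty$ are closed and convex in $L^1$.

For $D=U*(K_bU)$ we have
$$D_tf(x,\xi)=\int_Vb(\xi,\eta)\int_0^tf\big(x-t\xi+s(\xi-\eta),\eta\big)\,ds\,d\nu(\eta).$$
The path in the inner integral covers $\mathbb T$ at most $2t+1$ times. So that integral has modulus at most
$$\frac{2t+1}{|\xi-\eta|}\int_{\mathbb T}|f(y,\eta)|\,dy.$$
Therefore $\|D_tf\|_\infty\le L(2t+1)\|f\|_1$.

Put $G_t=W_t^kK_k$ and $H_t=K_aW_t^a$. Duhamel's formula gives
$$W^k-W^a=W^k*(K_bW^a),\qquad W^k=U+G*U,\qquad W^a=U+U*H .$$
Consequently,
$$W^k-W^a=D+G*D+D*H+G*D*H .$$
Since $G$ is locally bounded on $L^\infty$ and $H$ is locally bounded on $L^1$, the claim follows.

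*Step 2. Condition (Q) holds.* Take $a=k\,1_{\{|\xi-\eta|<\delta\}}$ with $0<\delta<1/\kappa$. Then $e^{-1}W_1^a$ has norm at most $e^{\delta\kappa-1}<1$ on $L^1$ and on $L^\infty$. Step 1 applies with $L=\kappa/\delta$. Lemma 2.1(2) gives (Q) with $\tau=1$.

*Step 3. Condition (S) holds.* By (K1), $A1=0$ and $A'1=0$. Suppose that $Af=zf$ with $\operatorname{Re}z\ge0$. The generator of $U$ is skew-adjoint, so
$$0\le(\operatorname{Re}z)\|f\|_2^2=\operatorname{Re}\langle K_kf,f\rangle-\|f\|_2^2 .$$
By (K2), $f$ depends only on $x$. Then $K_kf=f$, so $U_1f=e^zf$. This means that $f(x-\xi)=e^zf(x)$ almost everywhere. Integrating over $\xi$ shows that $f$ is constant.

*Step 4. Proof of statement 1.* Since $k$ is Lipschitz and non-negative on the diagonal, $k^-(\xi,\eta)\le L|\xi-\eta|$ for some $L$. Apply Step 1 with $a=k^+$ and $b=-k^-$. As $W_t^a\ge0$, this gives (L). Theorem A now gives statement 1.

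*Step 5. Proof of statement 2.* Choose $\zeta\in(-1,1)$ with $k(\zeta,\zeta)<0$, and fix $t>0$. For small $\epsilon>0$, put $I_-=(\zeta-\epsilon,\zeta)$ and $I_+=(\zeta,\zeta+\epsilon)$. Let $f_\epsilon$ be the uniform probability density on $[0,\epsilon]\times I_-$, and let
$$g_\epsilon(x,\xi)=1_{\{\operatorname{dist}_{\mathbb T}(x,\,t\zeta)\le(1+t)\epsilon\}}\ \frac{1_{I_+}(\xi)}{\nu(I_+)} .$$

The Dyson–Phillips series gives $\int g_\epsilon W_t^kf_\epsilon\,d\mu=\sum_{n\ge0}c_n(\epsilon)$. Here $c_0(\epsilon)=0$, because $I_-$ and $I_+$ are disjoint. For $n\ge1$,
$$c_n(\epsilon)=\int_{\Delta_n}\int_{V^{n+1}}\int_{\mathbb T}f_\epsilon(x,\xi_0)\prod_{j=1}^nk(\xi_j,\xi_{j-1})\ g_\epsilon\Big(x+\sum_{j=0}^ns_j\xi_j,\ \xi_n\Big)\,dx\,d\nu^{n+1}\,ds .$$
The simplex $\Delta_n=\{s_j\ge0,\ s_0+\dots+s_n=t\}$ carries the measure $ds=ds_1\cdots ds_n$, of total mass $t^n/n!$.

For $n=1$, the spatial cut-off equals $1$ whenever the other factors are non-zero. Hence $c_1(\epsilon)\to t\,k(\zeta,\zeta)$ as $\epsilon\to0$.

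For $n\ge2$, the integrand vanishes unless
$$\operatorname{dist}\Big(\sum_{j=1}^{n-1}s_j(\xi_j-\zeta),\ \mathbb Z\Big)\le2(1+t)\epsilon .$$
Integrating out $x$, $\xi_0$ and $\xi_n$ bounds $|c_n(\epsilon)|$ by $\kappa^n$ times the measure of this subset of $\Delta_n\times V^{n-1}$. These subsets decrease to a null set as $\epsilon\downarrow0$. Thus $c_n(\epsilon)\to0$, while $|c_n(\epsilon)|\le(\kappa t)^n/n!$.

By dominated convergence,
$$\int g_\epsilon T_tf_\epsilon\,d\mu\longrightarrow e^{-t}t\,k(\zeta,\zeta)<0 .$$
So $T_t$ is not positive. ∎

**Example.** Truncated Legendre expansions
$$k(\xi,\eta)=1+\sum_{l=1}^m(2l+1)g_lP_l(\xi)P_l(\eta),\qquad 0\le g_l<1,$$
satisfy (K1) and (K2), since the operator on $L^2(V,\nu)$ is self-adjoint with eigenvalues $1,g_1,\dots,g_m,0$. They are positive on the diagonal, so statement 1 applies.

In particular, take $k=1+3g\xi\eta$ with $1/3<g<1$. For short intervals $I$ and $J$ near $1$ and $-1$, the function $t\mapsto\langle T_t1_{\mathbb T\times I},1_{\mathbb T\times J}\rangle$ vanishes at $0$ and has negative derivative there. This semigroup is therefore uniformly eventually strongly positive, but neither positive nor smoothing.

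## 7. Sharpness of the hypotheses

**Condition (L) cannot be dropped.** In case 2 of Theorem E, Steps 2 and 3 still give (Q) and (S).

**An arithmetic progression of times is not enough in (L).** On $L^2(\mathbb T)$, let $u=\varphi=1$ and $P=1\otimes1$, and let $Z$ be translation by $1/3$. For $A=Z-Z^{-1}+P-I$, diagonalising $Z$ gives
$$T_t=(1-e^{-t})P+e^{-t}\sum_{j=0}^2r_j(t)Z^j,\qquad r_j(t)=\tfrac13\Big(1+2\cos\big(\sqrt3\,t-\tfrac{2\pi j}3\big)\Big).$$
Conditions (Q) and (S) hold, since $T_t\to P$ in operator norm on $L^1$, $L^2$ and $L^\infty$.

If $\sqrt3\,t\in\frac{2\pi}3\mathbb N$, then $T_t\ge(1-e^{-t})P$. At every other time $t>0$, some $r_j(t)$ is negative. Testing on indicators of short arcs then shows that $T_t$ is not positive.

**Both halves of (Q) are needed.** On $E=L^2((0,\infty),e^{-x}dx)$, let $u=\varphi=1$ and $P=1\otimes1$. The formula
$$S_tf(x)=e^{-t}f(x+t)+\int_0^te^{-y}f(y)\,dy$$
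defines a positive $C_0$-semigroup with $S_tP=PS_t=P$. Direct estimates give $\|S_t-P\|_\infty\le2e^{-t}$ and $\|S_t-P\|_{\mathcal L(E)}\le2e^{-t/2}$.

The semigroup $T_t=P+e^{t/4}(S_t-P)$ therefore satisfies (L) and (S). For $t>0$, it is quasi-compact on $X$ and on $E$. However, for every $t>0$, the function $T_t1_{(t,t+1)}$ is strictly negative on $(1,\infty)$.

So quasi-compactness on $Y$ cannot be omitted. The dual semigroup shows the same for $X$.

## References

1. D. Aldous, P. Diaconis, *Strong uniform times and finite random walks*, Adv. Appl. Math. 8 (1987), 69–97.
2. L. Arnold, *Stability of individually eventually positive semigroups on $L^p$-spaces*, arXiv:2608.15038.
3. S. Arora, *Locally eventually positive operator semigroups*, arXiv:2101.11386.
4. S. Arora, J. Glück, *Criteria for eventual domination of operator semigroups and resolvents*, arXiv:2204.00146.
5. S. Arora, J. Glück, J. Mui, *Eventual Positivity*, lecture notes of the 29th Internet Seminar, 2025/26.
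6. D. Daners, J. Glück, *A criterion for the uniform eventual positivity of operator semigroups*, Integral Equations Operator Theory 90 (2018); arXiv:1801.05179.
7. A. Dobrick, *Individual and uniform eventual positivity of self-adjoint semigroups*, arXiv:2609.00425.
8. J. Glück, J. Mui, *Non-positivity of the heat equation with non-local Robin boundary conditions*, arXiv:2404.15114.
9. H. Hennion, *Quasi-compactness and absolutely continuous kernels, applications to Markov chains*, arXiv:math/0606680.
10. J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.
11. P. Meyer-Nieberg, *Banach Lattices*, Springer, 1991.
12. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
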